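\documentclass[reqno]{amsart}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Classical solutions for non-linear affine processes]{Classical solutions for affine processes under parameter uncertainty:\\ an Evans--Krylov theorem at degenerate corners}
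\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prices in an affine model with uncertain parameters solve a fully non-linear Kolmogorov equation which degenerates on the boundary of the state space. We prove that they solve it classically up to the boundary, corners included. This holds on $\R_+^m\times\R^n$ in every dimension, for every non-degenerate compact set of parameters and for Borel pay-offs, and it needs no Feller condition. Multi-factor Cox--Ingersoll--Ross and Heston models are covered.

The result follows from an Evans--Krylov theorem for Bellman equations with square-root degeneracies and H\"older coefficients, which also applies to operators of Kimura type. Its proof rests on the branching property: difference quotients across the boundary satisfy extremal inequalities of the same degenerate type in one more variable. As applications we obtain an It\^o formula for robust prices and a description of all worst-case models.
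\end{abstract}

\section{Introduction}

Affine models are popular for interest rates and stochastic volatility because prices and their sensitivities are easy to obtain. Their parameters, however, are never known exactly. \citet{FNS} therefore let the parameter $\theta$ move freely in a compact set $\Theta$. The upper price $v$ of a claim is then a supremum over a family of semimartingale laws, and it is a viscosity solution of
\begin{equation}\label{eq:K}
\partial_t v+\sup_{\theta\in\Theta}\big\{a^\theta(z):\nabla^2v+b^\theta(z)\cdot\nabla v\big\}-\varrho(z)v=0 .
\end{equation}
Here $a^\theta$ and $b^\theta$ are affine and $\varrho$ is the short rate. Their paper treats dimension one and, on the half-line, assumes the Feller condition. \citet{BBO} extended the construction to several dimensions and to jumps. \citet{CN23,CN24} developed dynamic programming for general non-linear diffusions and proved a strong Feller property in the one-dimensional elliptic case.

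Outside special cases the Riccati equations of the affine theory are lost, and \eqref{eq:K} is all that remains. A viscosity solution need not have derivatives, but the derivatives are what one wants to use. Sensitivities and hedge ratios are first derivatives of $v$, and the worst-case parameter should be the maximizer in \eqref{eq:K}. For uniformly elliptic equations the theorem of \citet{Evans} and \citet{Krylov82} supplies these derivatives. For \eqref{eq:K} it applies only in the interior of the state space $\R_+^m\times\R^n$. At the boundary the drift is of the same order as the diffusion, several degenerate faces may meet, and the translation invariance on which the Evans--Krylov argument relies is absent.

We show that $v$ is nevertheless a classical solution on the closed state space (Theorem~\ref{thm:affine}). Its time derivative, its full gradient and the terms $a^\theta:\nabla^2v$ are H\"older continuous up to every face and corner, even if the pay-off is only measurable. Behind this is a local regularity theorem for viscosity solutions of a larger class of degenerate Bellman equations (Theorem~\ref{thm:main}).

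For \emph{linear} operators with such degeneracies there are Schauder theories. See \citet{DH} and \citet{FP} for one face, and \citet{BP}, \citet{DP} and \citet{EM} for several kinds of corners. They start from explicit formulas for a model operator, which a Bellman operator does not have. For measurable coefficients, H\"older continuity of the solution itself was proved by \citet{DL03} in the plane and by \citet{ZD} on the orthant. Higher regularity is known for particular non-linear equations from geometry, for example \citet{DL04}, and for fully non-linear Dirichlet problems which degenerate along one smooth boundary, see \citet{LY} and \citet{Yun}. To our knowledge, no Evans--Krylov theorem was available for Bellman equations at degenerate corners, and differentiability up to the boundary was open even for the Heston model with uncertain volatility parameters.

The main idea can be seen in one dimension. In the linear theory one uses that $\partial_xu$ solves an equation with a larger drift. We find a version of this for viscosity solutions. By the branching property \citep{SW}, a square-root diffusion started at $x+\zeta$ is the sum of one started at $x$ and an independent one, without drift, started at $\zeta$. Hence $u(x+\zeta)-u(x)$ is governed by the original operator plus a multiple of $\zeta\partial_\zeta^2$. Division by $\zeta$ is the familiar $h$-transform from squared Bessel dimension $0$ to dimension $4$, and turns $\zeta\partial_\zeta^2$ into $\zeta\partial_\zeta^2+2\partial_\zeta$. So the difference quotient lives on an orthant with one more face, and the drift on that face points inwards. A Krylov--Safonov estimate for the quotient yields a Liouville theorem. From there we proceed by blow-up, in the manner of \citet{Simon} and \citet{Serra}, and by induction on the number of faces, as \citet{EM} do in the linear case.

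Section~\ref{sec:setup} contains the setting and the main results. Section~\ref{sec:holder} proves the H\"older estimate, Section~\ref{sec:liouville} the Liouville theorem, and Section~\ref{sec:kolm} the regularity theorem. Section~\ref{sec:value} treats the value function, the It\^o formula and examples, and Section~\ref{sec:concl} concludes. The quoted results are stated in the appendix.

\section{Setup}\label{sec:setup}

\subsection{Non-linear affine processes}
Let $d=m+n$, $D=\R_+^m\times\R^n$, $z=(x,y)$ and $A:A'=\operatorname{tr}(AA')$. A parameter $\theta=(A_0,\dots,A_m,b^0,B)$ determines a drift $b^\theta$ and a diffusion matrix $2a^\theta$ by
\[
b^\theta(z)=b^0+Bz,\qquad a^\theta(z)=A_0+\sum_{i=1}^m x_iA_i .
\]
It is \emph{admissible} \citep{DFS} if the $A_i$ are symmetric and positive semidefinite and if, for $i\le m$, we have $a^\theta(z)e_i=0$ and $b_i^\theta(z)\ge0$ on the face $D\cap\{x_i=0\}$.

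\begin{definition}\label{def:nd}
A compact set $\Theta$ of admissible parameters is \emph{non-degenerate} if
\begin{enumerate}[(i)]
\item for each $z\in D$ the kernel of $a^\theta(z)$ does not depend on $\theta\in\Theta$, and it is trivial when $z$ is an interior point;
\item $b^0_i>0$ for all $i\le m$ and $\theta\in\Theta$.
\end{enumerate}
\end{definition}

Condition (ii) is much weaker than the Feller condition. The process may reach every face and every corner.

Let $Z$ be the canonical process on $C([0,\infty);\R^d)$. We denote by $\cA(z)$ the set of laws under which $Z$ is a $D$-valued semimartingale with $Z_0=z$ and with differential characteristics in $\{(b^\theta(Z_s),2a^\theta(Z_s)):\theta\in\Theta\}$ almost everywhere. Fix $T>0$, a Borel function $\psi$ of polynomial growth, and a locally H\"older continuous function $\varrho$ which is bounded from below. With $R_s=\exp(-\int_0^s\varrho(Z_u)du)$, the value function is
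\begin{equation}\label{eq:v}
v(t,z)=\sup_{P\in\cA(z)}E^P\big[R_{T-t}\,\psi(Z_{T-t})\big],\qquad t<T,\ z\in D.
\end{equation}

\begin{theorem}\label{thm:affine}
Let $\Theta$ be non-degenerate. Then $v$ is continuous on $(-\infty,T)\times D$ and of class $C^{1,2}$ in the interior of this set. The functions $\partial_tv$, $\nabla v$ and $a^\theta:\nabla^2v$ extend to locally H\"older continuous functions on $(-\infty,T)\times D$, uniformly in $\theta$. Equation \eqref{eq:K} holds at every point of this set.
\end{theorem}

\subsection{Locally affine operators}
The proof needs a class of equations which is stable under localization and rescaling. Let $I\subset\{1,\dots,d\}$. From now on $x=(z_i)_{i\in I}$, the remaining coordinates are called $y$, and $D=\{x\ge0\}$, $Y=\{x=0\}\subset\R^d$.

\begin{definition}
A \emph{frame} consists of $I$ and subspaces $V_0\subset Y$ and $V_i=\R e_i\oplus W_i$, $i\in I$, such that $W:=\sum_{i\in I}W_i$ equals $Y\cap V_0^\perp$.
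\end{definition}

The spaces $W_i$ may overlap. Let $\Pi_i$ be the orthogonal projection onto $V_i$. For $S\subset I$ put
\[
\bar a(x)=\Pi_0+\sum_{i\in I}x_i\Pi_i,\qquad x^S=\prod_{i\in S}x_i,\qquad V_S=V_0+\sum_{i\in S}V_i .
\]
We write $w=(t,z)$ for points of $E=\R\times D$. The interior of $E$ is $E^\circ$, its \emph{corner} is $\Sigma=\R\times Y$, and $\pi$ is the orthogonal projection onto $\Sigma$. H\"older norms refer to the Euclidean distance in $w$. On a bounded, relatively open set $U\subset E$ we consider operators
\[
L^\theta=\partial_t+a^\theta(w):\nabla^2+b^\theta(w)\cdot\nabla ,
\]
where $\theta$ runs through an arbitrary index set.

\begin{assumption}\label{ass}
There are $\lambda,\Lambda>0$ and $\gamma\in(0,1)$ such that for all $\theta$:
\begin{enumerate}[(i)]
\item $a^\theta=\sum_{S\subset I}x^SA_S^\theta$, where $A_S^\theta(w)$ is symmetric with range in $V_S$, and the $C^\gamma(U)$-norms of $A_S^\theta$ and $b^\theta$ are at most $\Lambda$;
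\item $a^\theta\ge\lambda\bar a$ on $U$;
\item $b_i^\theta\ge\lambda$ on $U\cap\{x_i=0\}$ for $i\in I$.
\end{enumerate}
\end{assumption}

Since $U$ is bounded, (i) implies $a^\theta\le C\bar a$.

\begin{lemma}\label{le:affine}
After a linear change of variables which fixes $x$, a non-degenerate set $\Theta$ satisfies Assumption~\ref{ass} on every bounded $U$, with a frame that does not depend on $U$.
\end{lemma}

\begin{proof}
The ranges $V_0$ of $A_0$ and $F_i$ of $A_0+A_i$ do not depend on $\theta$, and together they span $\R^d$. By admissibility, $V_0\subset Y$ and $F_i\subset\R e_i\oplus Y$. Hence $F_i$ contains a vector $e_i+\eta_i$ with $\eta_i\in Y$. After the change $z\mapsto z-\sum_ix_i\eta_i$ we have $F_i=V_0\oplus\R e_i\oplus W_i$ with $W_i=F_i\cap Y\cap V_0^\perp$. This defines a frame, and (i) holds.

For each $x\ge0$ the matrices $a^\theta(x)$ and $\bar a(x)$ have the same range. By compactness of $\Theta$, (ii) holds at the vertices of any given cube $[0,R]^m$ with some $\lambda>0$. Both sides are affine, so it holds on the cube. Finally, admissibility gives $b_i^\theta\ge b_i^0$ on the face $\{x_i=0\}$, which proves (iii).
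\end{proof}

We study the Bellman equation
\begin{equation}\label{eq:B}
\sup_\theta\{L^\theta u+f^\theta\}=0\quad\text{in }U,\qquad\text{where }[f^\theta]_{C^\gamma(U)}\le N\text{ and }\sup_\theta f^\theta\text{ is finite.}
\end{equation}
Viscosity inequalities are always understood \emph{relative to $E$}. Thus $u$ is a subsolution if $\sup_\theta\{L^\theta\phi+f^\theta\}(w)\ge0$ whenever $\phi$ is smooth and $u-\phi$ has a local maximum relative to $E$ at $w$. Supersolutions are defined by the reverse inequality at local minima. The equation is therefore imposed on the boundary as well, and no boundary values are prescribed.

With the convention $x_0=1$, put
\[
H_{ij}u=\sqrt{x_ix_j}\;\Pi_i\nabla^2u\,\Pi_j\quad(i,j\in I\cup\{0\}),\qquad \cD u=\big(\partial_tu,\nabla u,(H_{ij}u)_{i,j}\big).
\]
A continuous function $u$ belongs to $\cC^{1,2}(U)$ if it is $C^{1,2}$ on $U\cap E^\circ$, if $\cD u$ extends continuously to $U$, and if $H_{ij}u=0$ on $\{x_i=0\}$ for $i\in I$.

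Let $\Pi_S$ be the projection onto $V_S$. There are constant matrices $C_i$ with $\Pi_S=\sum_{i\in S\cup\{0\}}C_i\Pi_i$. For $u\in\cC^{1,2}(U)$ the function
\begin{equation}\label{eq:GS}
G_Su:=x^S\,\Pi_S\nabla^2u\,\Pi_S=\sum_{i,j\in S\cup\{0\}}\frac{x^S}{\sqrt{x_ix_j}}\,C_i(H_{ij}u)C_j^\top
\end{equation}
therefore extends continuously to $U$ and vanishes where $x^S=0$. This gives a meaning to $a^\theta:\nabla^2u=\sum_SA_S^\theta:G_Su$ on all of $U$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $u$ be a bounded continuous viscosity solution of \eqref{eq:B}. Then $u\in\cC^{1,2}(U)$ and \eqref{eq:B} holds at every point of $U$. For each compact $K\subset U$ there are $\alpha\in(0,1)$ and $C$, depending only on the frame and on $U,K,\lambda,\Lambda,\gamma$, such that
\[
\|\cD u\|_{C^\alpha(K)}\le C\big(\sup_U|u|+N\big).
\]
\end{theorem}

\subsection{Localization and dilation}\label{sec:loc}
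Two operations will be used throughout.

\emph{Localization.} Fix $\bar w\in U$ and let $I'=\{i\in I:\bar x_i=0\}$. Put $V_0'=V_{I\setminus I'}$. For $i\in I'$ let $V_i'$ be the projection of $V_i$ onto $(V_0')^\perp$. This is a frame, $\bar w$ lies in its corner, and near $\bar w$ the two state spaces coincide. Near $\bar w$ the matrices $\bar a$ and $\bar a'$ are comparable, because $\Pi_0'+\Pi_i$ and $\Pi_0'+\Pi_i'$ have the same range. With
\[
A_S'=\sum_{S'\subset I\setminus I'}x^{S'}A_{S\cup S'},\qquad S\subset I',
\]
Assumption~\ref{ass} holds near $\bar w$ for the new frame. On a small enough neighbourhood we have $b_i^\theta\ge\lambda/2$ everywhere, for $i\in I'$.

Moreover, $\Pi_i=\Pi_i\Pi_0'$ for $i\notin I'$, including $i=0$, and $\Pi_i=\Pi_i(\Pi_0'+\Pi_i')$ for $i\in I'$. So each $H_{ij}u$ is a linear combination of the $H'_{kl}u$ with $C^{1/2}$ coefficients, and the vanishing on the faces carries over. Hence the conclusion of Theorem~\ref{thm:main} for the new frame implies it for the old frame near $\bar w$. If $\bar w\notin\Sigma$, then $|I'|<|I|$.

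\emph{Dilation.} For $r>0$ put
\[
\delta_r(t,z)=\big(r^2t,\ r\Pi_0z+r^2(1-\Pi_0)z\big),\qquad T_r=r\Pi_0+(1-\Pi_0).
\]
Let $B_r=\{w\in E:|w|<r\}$ and $Q_r=\delta_rB_1$. The set $Q_r$ lies between $B_r$ and $B_{r^2}$. Define $L_r$ by $L_r(\phi\circ\delta_r)=r^2(L\phi)\circ\delta_r$. Its coefficients are
\begin{equation}\label{eq:dil}
a_r=r^{-2}T_r(a\circ\delta_r)T_r,\qquad A_{S,r}=r^{2|S|-2}T_r(A_S\circ\delta_r)T_r,\qquad b_r=T_r(b\circ\delta_r).
\end{equation}
We have $\bar a_r=\bar a$, and $T_r$ preserves every $V_S$. Hence, for $r\le1$, the dilated operators satisfy Assumption~\ref{ass} with the same constants. Translations along $\Sigma$ preserve the assumption too.

\section{H\"older continuity}\label{sec:holder}

Let $\cM^+\phi$ and $\cM^-\phi$ be the supremum and the infimum of $\partial_t\phi+a:\nabla^2\phi+b\cdot\nabla\phi$ over all $(a,b)$ with
\[
\lambda\bar a(x)\le a\le\Lambda\bar a(x),\qquad |b|\le\Lambda,\qquad b_i\ge\lambda\quad(i\in I).
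\]
This class is preserved by dilations with $r\le1$ and, with new constants, by localization. The results of this section extend the estimates of \citet{DL03} and \citet{ZD} to arbitrary frames. We begin with a growth lemma.

\begin{lemma}\label{le:growth}
There are $c\in(0,\frac12)$ and a compact set $G\subset Q_1\cap E^\circ$ of positive measure with the following property. Let $u:Q_1\to[0,\infty]$ be lower semicontinuous, finite and continuous on $Q_1\cap E^\circ$, and satisfy $\cM^-u\le0$. If $u\ge1$ on at least half of $G$, then $u\ge2c$ on $Q_{1/4}$.
\end{lemma}

\begin{proof}
Let $\Omega=\{|z|<3/5,\ x>0\}$, and let $G$ be the product of $[0.6,0.7]$ with a closed ball in $\Omega$. On $(-\frac34,\frac34)\times\Omega\subset Q_1$ the inequality for $u$ is locally uniformly parabolic. By the weak Harnack inequality (R1), for each $\eps\in(0,1)$ there is $c_\eps>0$ such that
\[
u\ge c_\eps\quad\text{on }\{|w|\le\tfrac12,\ x_i\ge\eps\text{ for all }i\in I\}.
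\]
If $I=\emptyset$ we are done. Otherwise put $\kappa=\lambda/(2\Lambda)$ and $g(s)=(s+\eps)^{1-\kappa}$. Since $a_{ii}\le\Lambda x_i$ and $b_i\ge\lambda$,
\[
a_{ii}g''(x_i)+b_ig'(x_i)\ge\tfrac\lambda4(x_i+\eps)^{-\kappa}>0 .
\]
Consider $\Phi=\frac12-4|w|^2+\eps^{\kappa/2}\sum_{i\in I}g(x_i)$ on $\{|w|\le\frac12\}$. At points where $\min_ix_i<\eps$,
\[
\cM^-\Phi\ge-C+\tfrac\lambda4\,2^{-\kappa}\eps^{-\kappa/2}.
\]
Fix $\eps$ so small that this is positive, that $\Phi\le1$, and that $\Phi\le0$ on $\{|w|=\frac12\}$. A negative minimum of $u-c_\eps\Phi$ could only occur at a point with $|w|<\frac12$ and $\min_ix_i<\eps$. There it would contradict $\cM^-u\le0$. Hence $u\ge c_\eps\Phi\ge c_\eps/4$ on $B_{1/4}\supset Q_{1/4}$.
\end{proof}

Write $u^*$ and $u_*$ for the upper and lower semicontinuous envelopes. Suppose that
\begin{equation}\label{eq:pucci}
u\text{ is bounded, continuous at points of }E^\circ,\quad \cM^+u^*\ge-N,\quad \cM^-u_*\le N
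\end{equation}
on $Q_1$. Then $u_*-\inf u+N(1-t)$ and $\sup u-u^*+N(1-t)$ are non-negative supersolutions. One of them is at least $\frac12\osc_{Q_1}u$ on half of $G$. Lemma~\ref{le:growth} gives
\begin{equation}\label{eq:osc}
\osc_{Q_{1/4}}u\le(1-c)\osc_{Q_1}u+2N .
\end{equation}

The next lemma combines estimates on the corner with estimates away from it.

\begin{lemma}\label{le:glue}
Let $g$ be a function on $B_{1/4}$. Suppose that for $w,w'\in B_{1/4}$
\begin{enumerate}[(a)]
\item $|g(w)-g(w')|\le C|w-w'|^\beta$ if $w,w'\in\Sigma$;
\item $|g(w)-g(\pi w)|\le C|x|^\beta$;
\item $|g(w)-g(w')|\le C(|w-w'|/|x|)^\beta$ if $0<|w-w'|\le|x|/4$.
\end{enumerate}
Then $[g]_{C^{\beta/2}(B_{1/4})}\le7C$.
\end{lemma}

\begin{proof}
If $|w-w'|\le|x|^2/4$, use (c). Otherwise $|x|$ and $|x'|$ are at most $3|w-w'|^{1/2}$, and we pass through $\pi w$ and $\pi w'$ using (a) and (b).
\end{proof}

To verify (c) we will write $w=\pi w+\delta_r\tilde w$ and $w'=\pi w+\delta_r\tilde w'$ with $r=|x|^{1/2}$. Then $|\tilde w-\tilde w'|\le|w-w'|/|x|$, and both points lie in the fixed compact set
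\[
K_*=\{w\in E:|w|\le\tfrac32,\ |x|\ge\tfrac12\}\subset Q_2\setminus\Sigma .
\]

\begin{proposition}\label{prop:holder}
Let \eqref{eq:pucci} hold on $U$ and let $K\subset U$ be compact. Then $\|u\|_{C^\beta(K)}\le C(\sup_U|u|+N)$, where $\beta\in(0,1)$ and $C$ depend only on the frame and on $U,K,\lambda,\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $|I|$. By localization and the induction hypothesis, the claim holds for compact sets disjoint from $\Sigma$. It remains to treat a neighbourhood of a point of $\Sigma$. After a translation and a dilation we may assume that $U=B_2$ and $\sup|u|+N\le1$.

Iterating \eqref{eq:osc} gives $\beta'\in(0,1)$ such that $\osc_{w_0+Q_r}u\le Cr^{\beta'}$ for $w_0\in\Sigma\cap B_1$ and $r\le1$. This yields (a) and (b) of Lemma~\ref{le:glue}, and it settles the case $I=\emptyset$, in which $\Sigma=E$. For (c), the function $r^{-\beta'}\big(u(\pi w+\delta_r\cdot)-u(\pi w)\big)$ is bounded by a constant on $Q_2$ and satisfies \eqref{eq:pucci} there with $N\le1$. We apply the claim to it on $K_*$.
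\end{proof}

\begin{corollary}\label{cor:holder}
In the setting of Theorem~\ref{thm:main}, both $\sup_U|\sup_\theta f^\theta|$ and $\|u\|_{C^\beta(K)}$ are bounded by $C(\sup_U|u|+N)$, for some $\beta>0$.
\end{corollary}

\begin{proof}
Put $\bar f=\sup_\theta f^\theta$. Choose $w_1$ and $s$ such that the closed ball of $E$ with centre $w_1$ and radius $s$ lies in $U$. Let $\phi=3s^{-2}\sup|u|\,|w-w_1|^2$. Inside the ball, $u-\phi$ has a maximum and $u+\phi$ has a minimum. Hence $\bar f\ge-C\sup|u|$ at one point and $\bar f\le C\sup|u|$ at another. Since $[\bar f]_{C^\gamma}\le N$, the first claim follows. After localization at any point we have $\cM^+u\ge-\bar f$ and $\cM^-u\le-\bar f$, so Proposition~\ref{prop:holder} applies.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

Let $\fL$ be the set of \emph{model operators}
\[
L=\partial_t+a(x):\nabla^2+b\cdot\nabla,\qquad a(x)=A_0+\sum_{i\in I}x_iA_i,
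\]
where $A_i$ and $b$ are constant and satisfy
\[
\lambda\Pi_i\le A_i\le\Lambda\Pi_i\quad(i\in I\cup\{0\}),\qquad\Pi_0b=0,\qquad|b|\le\Lambda,\qquad b_i\ge\lambda\quad(i\in I).
\]
The set $\fL$ is compact and convex. Its elements belong to the class defining $\cM^\pm$ and are invariant under all dilations. A \emph{model equation} is an equation \eqref{eq:B} on $E$ with all $L^\theta\in\fL$ and constant $f^\theta$.

Let $\cP$ be the space of polynomials
\[
P(t,z)=p_0+p_1t+p\cdot z+\tfrac12z^\top Mz,\qquad M=\Pi_0M\Pi_0 .
\]
These are the polynomials of degree at most two with respect to $\delta_r$.

The following lemma is the analytic form of the branching property.

\begin{lemma}\label{le:coupling}
Let $u$ be a continuous viscosity solution of a model equation.
\begin{enumerate}[(i)]
\item For $h\in\Sigma$, both functions $g=\pm(u(\cdot+h)-u)$ satisfy $\sup_{L\in\fL}Lg\ge0$ on $E$.
\item Let $W=\{0\}$ and $k\in I$, and put $c_L=e_k^\top A_ke_k$. Both functions $g(w,\zeta)=\pm(u(w+\zeta e_k)-u(w))$ satisfy
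\[
\sup_{L\in\fL}\big(L+c_L\,\zeta\partial_\zeta^2\big)g\ge0\quad\text{on }E\times(0,\infty).
\]
\end{enumerate}
Both inequalities hold in the viscosity sense.
\end{lemma}

\begin{proof}
For $L\in\fL$ define an operator in the variables $(w^1,w^2)\in E\times E$ by
\begin{align*}
\hat L={}&\partial_{t^1}+\partial_{t^2}+b\cdot(\nabla_1+\nabla_2)+a(x^1\wedge x^2):(\nabla_1+\nabla_2)^2\\
&+\sum_{i\in I}(x_i^1-x_i^2)^+A_i:\nabla_1^2+\sum_{i\in I}(x_i^2-x_i^1)^+A_i:\nabla_2^2 ,
\end{align*}
where the minimum is taken coordinatewise. Its second-order coefficient matrix is positive semidefinite, with diagonal blocks $a(x^1)$ and $a(x^2)$.

Let $u_1,u_2$ solve the same model equation, let $\Phi$ be $C^2$, and suppose that $\pm(u_1(w^1)-u_2(w^2))-\Phi$ has a local maximum at some point. Apply the theorem on sums (R4) and subtract the two viscosity inequalities; the constants $f^\theta$ cancel. Then test the matrix inequality in (R4) against the coefficient matrix of $\hat L$ and let $\eta\to0$. This gives, at that point,
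\begin{equation}\label{eq:hatL}
\sup_{L\in\fL}\hat L\Phi\ge0 .
\end{equation}

In case (i) take $u_1=u(\cdot+h)$, $u_2=u$ and $I_0=I$. In case (ii) take $u_1=u_2=u$ and $I_0=I\setminus\{k\}$. Let $g-\phi$ have a strict local maximum, equal to zero, at $(\bar w,\bar\zeta)$. In case (i), $\phi$ does not depend on $\zeta$, and all terms involving $\zeta$ or $k$ below are to be omitted.

Following \citet{YW}, choose even convex $C^2$ functions $\chi_\eps\ge0$ with $\chi_\eps(0)=0$, $\chi_\eps(s)\ge|s|-\eps^2$ and $|s|\chi_\eps''(s)\le\eps^2$. Put
\[
\Psi_\eps(w)=\frac1\eps\Big(t^2+|y|^2+\sum_{i\in I_0}\chi_\eps(x_i)\Big),\qquad
\Phi_\eps=\phi(w^2,x_k^1-x_k^2)+\Psi_\eps(w^1-w^2).
\]
Let $(w^1,w^2)$ maximize $\pm(u_1(w^1)-u_2(w^2))-\Phi_\eps$ over a small compact neighbourhood of $(\bar w+\bar\zeta e_k,\bar w)$. The maximum is non-negative. Hence $\Psi_\eps(w^1-w^2)$ stays bounded as $\eps\to0$, and the penalized coordinates of $w^1-w^2$ tend to zero. Since the maximum of $g-\phi$ is strict, $(w^1,w^2)\to(\bar w+\bar\zeta e_k,\bar w)$ and $\Psi_\eps(w^1-w^2)\to0$. In particular
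\[
|x_i^1-x_i^2|/\eps\to0\quad\text{for }i\in I_0 .
\]

The operators $\partial_{t^1}+\partial_{t^2}$ and $\nabla_1+\nabla_2$ annihilate functions of $w^1-w^2$. Therefore
\[
\hat L\big[\Psi_\eps(w^1-w^2)\big]=\sum_{i\in I}|x_i^1-x_i^2|\,A_i:\nabla^2\Psi_\eps\le C\sum_{i\in I_0}\big(\eps+|x_i^1-x_i^2|/\eps\big)\to0 .
\]
Here we used that $A_ie_j=0$ for $j\in I\setminus\{i\}$. In case (ii) the term $i=k$ vanishes, because $A_k=c_Le_ke_k^\top$ and $\Psi_\eps$ does not depend on $x_k$.

In case (ii) we also have $x_k^1>x_k^2$ for small $\eps$. Hence, uniformly in $L$,
\[
\hat L\big[\phi(w^2,x_k^1-x_k^2)\big]\to\big(L\phi+c_L\zeta\partial_\zeta^2\phi\big)(\bar w,\bar\zeta).
\]
Now \eqref{eq:hatL} gives the claim.
\end{proof}

\begin{theorem}\label{thm:liouville}
There is $\alpha_0\in(0,1)$, depending only on the frame and on $\lambda,\Lambda$, such that the following holds for $0<\alpha<\alpha_0$. If $u$ is a continuous viscosity solution of a model equation and $\sup_{Q_R}|u|\le CR^{2+\alpha}$ for all $R\ge1$, then $u\in\cP$.
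\end{theorem}

\begin{proof}
\emph{Step 1: the directions $\R\times W$.} Let $h\in\R\times W$ and $\Delta_hu=u(\cdot+h)-u$. Let $R\ge1$ be such that $\tau:=|h|/R^2\le1$, and note that $\delta_R^{-1}h=h/R^2$. By Lemma~\ref{le:coupling}(i), every dilate of $\Delta_hu$ satisfies \eqref{eq:pucci} with $N=0$. Proposition~\ref{prop:holder} yields
\begin{equation}\label{eq:second}
\sup_{Q_R}|\Delta_h\Delta_hu|\le C\tau^\beta\sup_{Q_{4R}}|\Delta_hu| .
\end{equation}
We claim that for each $\kappa\in[0,1)$ and all such $h$ and $R$,
\begin{equation}\label{eq:first}
\sup_{Q_R}|\Delta_hu|\le C_\kappa\,\tau^\kappa R^{2+\alpha}.
\end{equation}
This is the incremental quotient argument of \citet[Section 5.3]{CC}. The claim is clear for $\kappa=0$. Suppose it holds for $\kappa$, and let $\kappa<\kappa'<1$ with $\kappa'\le\kappa+\beta$. For $h\neq0$ choose $j\ge0$ with $\frac12<2^j\tau\le1$. We have
\[
\Delta_hu=2^{-j}\Delta_{2^jh}u-\sum_{l=0}^{j-1}2^{-l-1}\Delta_{2^lh}\Delta_{2^lh}u .
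\]
By \eqref{eq:second}, the right side is bounded on $Q_R$ by $CR^{2+\alpha}\big(\tau+\sum_l2^{-l}(2^l\tau)^{\kappa'}\big)\le C\tau^{\kappa'}R^{2+\alpha}$. Finitely many such steps prove \eqref{eq:first}.

With $\kappa=1-\alpha/2$ we get $\sup_{Q_R}|\Delta_hu|\le C_hR^{2\alpha}$ for large $R$. On the other hand, \eqref{eq:osc} gives
\[
\osc_{Q_R}\Delta_hu\le(1-c)^j\osc_{Q_{4^jR}}\Delta_hu\quad\text{for all }j.
\]
If $4^{2\alpha_0}(1-c)<1$, it follows that $\Delta_hu$ is constant. This constant is additive and continuous in $h$, hence linear.

Subtracting a linear function from $u$ only changes the constants $f^\theta$. So we may assume that $u$ depends on $(x,\Pi_0z)$ alone. It then solves a model equation on $\R\times\R_+^I\times V_0$ for the frame with $W=\{0\}$. We work with this frame from now on.

\emph{Step 2: a bound for the difference quotients in $x$.} Fix $k\in I$ and put
\[
q(w,\zeta)=\frac{u(w+\zeta e_k)-u(w)}{\zeta},\qquad\zeta>0 .
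\]
For $R\ge1$ the function $u_R=R^{-2-\alpha}u\circ\delta_R$ solves a model equation and is bounded on $Q_4$, uniformly in $R$. Let $g(w,\zeta)=\pm(u_R(w+\zeta e_k)-u_R(w))$. By Corollary~\ref{cor:holder}, $|g|\le C_1\zeta^\beta$ for $|w|\le2$ and $\zeta\le1$, with $C_1$ independent of $R$.

Fix $w_0\in B_1$. On $\{|w-w_0|\le1\}\times[0,1]$ we use a barrier of the kind introduced by \citet{IL}:
\[
\Phi=C_1\zeta^\beta|w-w_0|^2+C_2\big(2\zeta-\zeta^{1+\beta}\big).
\]
If $C_2\ge C_1$, then $g\le\Phi$ wherever $|w-w_0|=1$ or $\zeta\in\{0,1\}$. Since $\zeta^\beta$ is concave, for all $L\in\fL$ and $\zeta>0$,
\[
\big(L+c_L\zeta\partial_\zeta^2\big)\Phi\le\big(CC_1-\lambda\beta C_2\big)\zeta^\beta .
\]
This is negative for large $C_2$. By Lemma~\ref{le:coupling}(ii), $g-\Phi$ has no positive maximum, and so $g(w_0,\zeta)\le2C_2\zeta$. Scaling back, we obtain
\begin{equation}\label{eq:q}
|q|\le CR^\alpha\quad\text{on }Q_R\times(0,R^2].
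\end{equation}

\emph{Step 3: the quotients are constant.} Enlarge the frame by one index, with coordinate $\zeta\ge0$ and subspace $\R e_\zeta$. Denote the corresponding sets by $Q_R'$; they are contained in $Q_R\times[0,R^2]$. Put
\[
L'=L+c_L\big(\zeta\partial_\zeta^2+2\partial_\zeta\big).
\]
The operators $L'$ are model operators for the enlarged frame, with constants $\lambda$ and $3\Lambda$. We have the identities
\[
\big(L+c_L\zeta\partial_\zeta^2\big)(\zeta\phi)=\zeta\,L'\phi,\qquad L'(1/\zeta)=0 .
\]
By the first one and Lemma~\ref{le:coupling}(ii), $\sup_LL'(\pm q)\ge0$ for $\zeta>0$.

Let $\underline q$ and $\overline q$ be the infimum and the supremum of $q$ over $Q_R'\cap\{\zeta>0\}$. They are finite by \eqref{eq:q}. For $\eps>0$ consider
\[
q-\underline q+\eps/\zeta\qquad\text{and}\qquad\overline q-q+\eps/\zeta,
\]
extended by $+\infty$ to $\zeta=0$. These functions are non-negative and lower semicontinuous. By the second identity they are supersolutions for $\cM^-$ on all of $Q'_R$, since no test function can touch them at $\zeta=0$. One of them is at least $(\overline q-\underline q)/2$ on half of $\delta_RG$. We apply Lemma~\ref{le:growth} for the enlarged frame, with its constant $c'$, and let $\eps\to0$. This gives
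\[
\osc_{Q'_{R/4}\cap\{\zeta>0\}}q\le(1-c')\osc_{Q_R'\cap\{\zeta>0\}}q .
\]
If $4^{\alpha_0}(1-c')<1$, then \eqref{eq:q} shows that $q$ is constant. This holds for each $k\in I$. Hence $u=p\cdot x+\varphi(\Pi_0z)$ for some vector $p$ and some function $\varphi$.

\emph{Step 4: the directions $V_0$.} If $V_0\ne\{0\}$, then $\varphi$ is a viscosity solution on $V_0$ of
\[
F(\nabla^2\varphi):=\sup_\theta\{A_0^\theta:\nabla^2\varphi+b^\theta\cdot p+f^\theta\}=0 .
\]
The function $F$ is convex and uniformly elliptic. By (R3), the $C^{\alpha_1}$-seminorm of $\nabla^2\varphi$ on the ball of radius $R$ is at most $CR^{-2-\alpha_1}(R^{2+\alpha}+R^2|F(0)|)$. If $\alpha_0\le\alpha_1$, this tends to zero. So $\varphi$ is a quadratic polynomial.
\end{proof}

\section{The Kolmogorov equation}\label{sec:kolm}

We now return to variable coefficients. Fix $0<\alpha<\min(\alpha_0,\gamma)$. For $P\in\cP$, let $|P|$ be the norm of its coefficients.

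If $u$ solves \eqref{eq:B} on $Q_1$, $P\in\cP$, $r\le1$ and $\mu\ge1$, then
\[
\tilde u=\mu^{-1}r^{-2-\alpha}(u-P)\circ\delta_r
\]
solves \eqref{eq:B} on $Q_{1/r}$ with the operators $L_r^\theta$ and with $\tilde f^\theta=\mu^{-1}r^{-\alpha}(f^\theta+L^\theta P)\circ\delta_r$. Since $\delta_r$ has Lipschitz constant at most $r$,
\begin{equation}\label{eq:ftilde}
[\tilde f^\theta]_{C^\gamma}\le C\mu^{-1}r^{\gamma-\alpha}(N+|P|).
\end{equation}

\begin{proposition}\label{prop:expansion}
Let Assumption~\ref{ass} hold on $Q_1$, with $b_i^\theta\ge\lambda$ on all of $Q_1$ for $i\in I$. Let $u$ be a continuous viscosity solution of \eqref{eq:B} with $\sup|u|+N\le1$. Then there is $P\in\cP$ with
\[
|P|\le C\qquad\text{and}\qquad\sup_{Q_r}|u-P|\le Cr^{2+\alpha}\quad(0<r\le1).
\]
The constant $C$ depends only on the frame and on $\lambda,\Lambda,\gamma,\alpha$.
\end{proposition}

\begin{proof}
Let $e_r(u)=\min_{P\in\cP}\sup_{Q_r}|u-P|$, and let $P_r$ be a minimizer. Decompose $P=P^{(0)}+P^{(1)}+P^{(2)}$ into parts which are homogeneous under $\delta_r$. Then $\sup_{Q_r}|P|$ is comparable to $\sum_jr^j|P^{(j)}|$.

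Suppose that $e_r(u)\le\mu r^{2+\alpha}$ for $s\le r\le1$, where $\mu\ge1$. Summing over dyadic radii gives
\begin{equation}\label{eq:dyadic}
|P_s^{(j)}-P_r^{(j)}|\le C\mu r^{2+\alpha-j},\qquad|P_s|\le C\mu,\qquad\sup_{Q_r}|u-P_s|\le C\mu r^{2+\alpha}\qquad(s\le r\le1).
\end{equation}
It therefore suffices to prove $e_r(u)\le Cr^{2+\alpha}$ for all $r\le1$, and then to take $P=\lim_{s\to0}P_s$.

Suppose that this bound fails. Then there are equations as in the statement, solutions $u_k$ and radii $r_k$ with
\[
\mu_k:=\sup_{r_k\le r\le1}r^{-2-\alpha}e_r(u_k)\to\infty .
\]
Choose $s_k\in[r_k,1]$ with $e_{s_k}(u_k)\ge\frac12\mu_ks_k^{2+\alpha}$. Since $e_r\le1$, we have $s_k\to0$. Let $P_k$ be the minimizer for $u_k$ at radius $s_k$, and put
\[
\tilde u_k=\mu_k^{-1}s_k^{-2-\alpha}(u_k-P_k)\circ\delta_{s_k}.
\]
By \eqref{eq:dyadic} and \eqref{eq:ftilde},
\[
e_1(\tilde u_k)\ge\tfrac12,\qquad\sup_{Q_R}|\tilde u_k|\le CR^{2+\alpha}\quad(1\le R\le1/s_k),\qquad\sup_\theta[\tilde f_k^\theta]_{C^\gamma}\to0 .
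\]
By Corollary~\ref{cor:holder}, the numbers $\sup_\theta\tilde f_k^\theta(0)$ are bounded, and a subsequence of $\tilde u_k$ converges locally uniformly on $E$ to some $\tilde u$.

We identify the equation for $\tilde u$. By \eqref{eq:dil}, the coefficients of $L_r^\theta$ on $Q_R$ are within $C_Rr^\gamma$ of those of the operator with
\[
A_0=A^\theta_\emptyset(0),\qquad A_i=\Pi_iA^\theta_{\{i\}}(0)\Pi_i,\qquad b=(1-\Pi_0)b^\theta(0).
\]
This operator lies in $\fL$. Indeed, $A_0+\sum_ix_iA_i\ge\lambda\bar a(x)$ for all $x\ge0$, which forces $A_i\ge\lambda\Pi_i$.

Write $\ell_k^\theta=((A_i)_i,b)$ for these frozen coefficients in the $k$-th equation, and identify $\fL$ with its set of coefficients. The functions
\[
F_k(\xi)=\sup_\theta\{\langle\ell_k^\theta,\xi\rangle+\tilde f_k^\theta(0)\}
\]
are convex, have subgradients in $\fL$, and are bounded at $\xi=0$. A subsequence converges locally uniformly to a convex function $F$ with subgradients in $\fL$. By convex duality, $F(\xi)=\sup_{\ell\in\fL}\{\langle\ell,\xi\rangle-F^*(\ell)\}$. The stability of viscosity solutions under locally uniform limits now shows that $\tilde u$ solves a model equation.

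Theorem~\ref{thm:liouville} gives $\tilde u\in\cP$. This contradicts $e_1(\tilde u)\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|I|$. By localization and the induction hypothesis, the theorem holds on $U\setminus\Sigma$. It remains to treat a neighbourhood of a point of $\Sigma$. After a translation, a dilation and a change of $\lambda$, we may assume that $U=B_2$, that $b_i^\theta\ge\lambda$ on $U$ for $i\in I$, and that $\sup|u|+N\le1$.

For each $w_0\in\Sigma\cap B_1$, Proposition~\ref{prop:expansion} gives $P_{w_0}\in\cP$ with
\begin{equation}\label{eq:Pw}
|P_{w_0}|\le C,\qquad\sup_{w_0+Q_r}|u-P_{w_0}|\le Cr^{2+\alpha}\quad(r\le1).
\end{equation}
Define $g(w_0)=(\cD P_{w_0})(w_0)$ on $\Sigma$ and $g=\cD u$ off $\Sigma$. We verify the conditions of Lemma~\ref{le:glue}.

Let $w_0,w_0'\in\Sigma\cap B_1$ with $r^2=|w_0-w_0'|\le\frac14$. Then $w_0+Q_r\subset w_0'+Q_{2r}$, so $|P_{w_0}-P_{w_0'}|\le Cr^{2+\alpha}$ on $w_0+Q_r$. Comparing coefficients gives $|g(w_0)-g(w_0')|\le Cr^\alpha$. This is condition (a).

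If $I=\emptyset$, then \eqref{eq:Pw} holds at every point of $B_1$. This is Campanato's characterization of the parabolic space $C^{2+\alpha}$, and it gives $u\in C^{1,2}$ with $\cD u=g$. This starts the induction.

Let $I\ne\emptyset$, $w\in B_{1/4}\setminus\Sigma$, $r=|x|^{1/2}$ and $P=P_{\pi w}$. By \eqref{eq:Pw} and \eqref{eq:ftilde}, the function
\[
\tilde u=r^{-2-\alpha}(u-P)(\pi w+\delta_r\cdot)
\]
is bounded by a constant on $Q_2$. It solves there an equation \eqref{eq:B} whose constants do not depend on $w$. The theorem is already known away from $\Sigma$, so $\|\cD\tilde u\|_{C^\beta(K_*)}\le C$ with $\beta>0$ and $C$ independent of $w$. At corresponding points,
\[
\partial_t(u-P)=r^\alpha\partial_t\tilde u,\qquad\nabla(u-P)=r^\alpha T_r\nabla\tilde u,\qquad H_{ij}(u-P)=r^\alpha H_{ij}\tilde u .
\]
Moreover, $\cD P$ is Lipschitz with constant $C$, because $H_{00}P$ is constant and all other $H_{ij}P$ vanish. Consequently
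\[
|g(w)-g(\pi w)|\le C|x|^{\alpha/2},\qquad|g(w)-g(w')|\le C\big(|w-w'|/|x|\big)^\beta\quad\text{if }|w-w'|\le|x|/4 .
\]
These are conditions (b) and (c).

By Lemma~\ref{le:glue}, $g$ is a H\"older continuous extension of $\cD u$ to $B_{1/4}$, with the required bound. On $\Sigma$ the components $H_{ij}$ of $g$ with $i\in I$ vanish. Hence $u\in\cC^{1,2}$. The equation holds classically in $E^\circ$, and on the boundary by \eqref{eq:GS} and continuity.
\end{proof}

\begin{remark}[Jumps]
Let $\nu^\theta(z,d\xi)=\nu_0^\theta(d\xi)+\sum_ix_i\nu_i^\theta(d\xi)$, where the measures $\nu_i^\theta$ have uniformly bounded mass and live on a fixed bounded subset of $D$. Let $u$ be a continuous viscosity solution on $(0,T)\times D$ of the Bellman equation with
\[
f^\theta(t,z)=\int\big(u(t,z+\xi)-u(t,z)\big)\,\nu^\theta(z,d\xi).
\]
The $f^\theta$ are locally bounded, uniformly in $\theta$, so $u$ is locally H\"older continuous by Proposition~\ref{prop:holder}. Then so are the $f^\theta$, and Theorem~\ref{thm:main} gives $u\in\cC^{1,2}$.
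\end{remark}

\section{The value function and an It\^o formula}\label{sec:value}

In this section $\Theta$ is a compact metric space, and $a^\theta(z)$, $b^\theta(z)$ are jointly continuous in $(\theta,z)$. We assume that $|a^\theta(z)|+|b^\theta(z)|^2\le C(1+|z|^2)$, and that Assumption~\ref{ass} holds for a fixed frame on every bounded set. We define $\cA(z)$ and $v$ as in Section~\ref{sec:setup}. By Lemma~\ref{le:affine} and \eqref{eq:GS}, the following result contains Theorem~\ref{thm:affine}.

\begin{theorem}\label{thm:value}
The value function belongs to $\cC^{1,2}((-\infty,T)\times D)$ and satisfies $\sup_\theta L^\theta v=\varrho v$ at every point. For each compact $K\subset(-\infty,T)\times D$ there is $\alpha>0$, independent of $\psi$, such that $\cD v\in C^\alpha(K)$. If $\psi$ is bounded, then $\|\cD v\|_{C^\alpha(K)}\le C\sup|\psi|$ with $C$ independent of $\psi$.
\end{theorem}

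\begin{proof}
Extend the coefficients to $\R^d$ by evaluating them at $(x^+,y)$. On $\{x_i\le0\}$ we then have $a^\theta_{ii}=0$ and $b_i^\theta\ge0$. So a semimartingale with such characteristics which starts in $D$ stays in $D$, and $\cA(z)$ is the set of laws considered in (R5). By Skorokhod's existence theorem, $\cA(z)$ contains a law with constant parameter $\theta$ for each $\theta\in\Theta$.

The growth condition bounds all moments of $\sup_{s\le s_0}|Z_s|$, uniformly over $\cA(z)$, by polynomials in $|z|$. So $v$ has polynomial growth on bounded time intervals. By (R5) and time homogeneity, $v$ is universally measurable and
\begin{equation}\label{eq:dpp}
v(t,z)=\sup_{P\in\cA(z)}E^P\big[R_\tau\,v(t+\tau,Z_\tau)\big]
\end{equation}
for stopping times $\tau<T-t$.

\emph{Step 1: continuity in the interior.} Let $C_r=[t_0,t_0+r^2]\times\{|z-z_0|\le r\}$, $r\le1$, lie in a fixed compact subset of $\{t<T\}\cap E^\circ$. Let $\underline v$ and $\overline v$ be the infimum and the supremum of $v$ on $C_r$. The set
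\[
[t_0+r^2/2,\,t_0+r^2)\times\{|z-z_0|<r/2\}
\]
has a compact subset $\Gamma$, with at least a third of its measure, on which either $v\ge(\underline v+\overline v)/2$ throughout or $v\le(\underline v+\overline v)/2$ throughout.

For a starting point in $C_{r/2}$, apply \eqref{eq:dpp} with the first time at which the space-time process meets $\Gamma$ or the lateral or terminal boundary of $C_r$. By (R2), it meets $\Gamma$ first with probability at least $p>0$, under every law in $\cA(z)$. The discount factor is $1+O(r^2)$. Hence
\[
\osc_{C_{r/2}}v\le(1-p/2)\osc_{C_r}v+Cr^2 ,
\]
with $p$ and $C$ uniform on the compact set. By iteration, $v$ is continuous in the interior.

\emph{Step 2: the viscosity inequalities.} Let $v^*-\phi$ have a strict local maximum, equal to zero, at a point $\bar w$, possibly on the boundary of $E$. Suppose that $\sup_\theta L^\theta\phi<\varrho\phi$ at $\bar w$. Then this inequality holds on a small closed ball of $E$ around $\bar w$, and $v\le\phi-\eta$ on the relative boundary of the ball for some $\eta>0$. Take $w_k\to\bar w$ with $v(w_k)\to\phi(\bar w)$. It\^o's formula and \eqref{eq:dpp}, with the exit time from the ball, give $v(w_k)\le\phi(w_k)-c\eta$ with a fixed $c>0$. This is impossible.

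Thus $\sup_\theta L^\theta v^*\ge\varrho v^*$. The same argument, using a law with constant parameter, gives $\sup_\theta L^\theta v_*\le\varrho v_*$.

\emph{Step 3: regularity.} By Steps 1 and 2, $v$ satisfies \eqref{eq:pucci} after localization at any point, with $N$ a local bound for $|\varrho v|$. Proposition~\ref{prop:holder} shows that $v$ is locally H\"older continuous up to the boundary. So $v$ is a continuous viscosity solution of \eqref{eq:B} with the locally H\"older continuous term $f^\theta=-\varrho v$. Theorem~\ref{thm:main} applies. All the estimates are linear in a local bound for $|v|$, which gives the last assertion.
\end{proof}

In particular, the non-linear semigroup maps bounded Borel functions to functions which are continuously differentiable on the closed state space.

For $P\in\cA(z)$, let $M^P$ be the local martingale part of $Z$. By measurable selection there is a predictable process $\theta_s$ such that the differential characteristics of $Z$ are $(b^{\theta_s}(Z_s),2a^{\theta_s}(Z_s))$. Define the increasing process
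\[
J_t^P=\int_0^tR_s\Big(\sup_\theta L^\theta v-L^{\theta_s}v\Big)(s,Z_s)\,ds .
\]

\begin{proposition}\label{prop:ito}
For every $P\in\cA(z)$ and $t\in[0,T)$,
\begin{equation}\label{eq:ito}
R_t\,v(t,Z_t)=v(0,z)+\int_0^tR_s\nabla v(s,Z_s)\cdot dM_s^P-J_t^P\qquad P\text{-a.s.}
\end{equation}
If $\psi$ is continuous, then $v(0,z)-E^P[R_T\psi(Z_T)]=E^P[J_T^P]$. In that case $P$ attains the supremum defining $v(0,z)$ if and only if $\theta_s$ maximizes $\theta\mapsto L^\theta v(s,Z_s)$ for $ds\otimes dP$-almost all $(s,\omega)$.
\end{proposition}

\begin{proof}
Let $\mathbf 1=\sum_{i\in I}e_i$. The function $v_\eps(t,z)=v(t,z+\eps\mathbf 1)$ is $C^{1,2}$ on an open neighbourhood of $[0,T)\times D$, so the usual It\^o formula applies to it. We have
\[
a^\theta(z):\nabla^2v_\eps(t,z)=\sum_S\frac{x^S}{(x+\eps\mathbf 1)^S}\,A_S^\theta(z):G_Sv(t,z+\eps\mathbf 1).
\]
Since $G_Sv$ is continuous and vanishes where $x^S=0$, this converges locally boundedly to $a^\theta:\nabla^2v$ as $\eps\to0$. The functions $v_\eps$, $\partial_tv_\eps$ and $\nabla v_\eps$ converge locally uniformly. Passing to the limit and using the equation for $v$ gives \eqref{eq:ito}.

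If $\psi$ is continuous, the moment bounds show that $v(t,z')\to\psi(z)$ as $(t,z')\to(T,z)$, and that $\sup_{0\le t<T}|R_tv(t,Z_t)|$ is integrable. Take expectations in \eqref{eq:ito} along a localizing sequence increasing to $T$. Dominated and monotone convergence give the second claim, and the third follows from it.
\end{proof}

\begin{remark}
If $\Theta$ is a single point, then $J^P=0$. Taking $\varrho=0$, we see that all $P\in\cA(z)$ have the same one-dimensional marginals. By \citet[Section 6.2]{SV}, the martingale problem is therefore well posed for every single operator satisfying the assumptions of this section. This allows H\"older coefficients and several variance factors, each correlated with the same asset.
\end{remark}

\begin{example}[The non-linear CIR model]
Let $D=\R_+$ and $\varrho(x)=x$. Let the squared volatility be $a^1x$ and the drift $b^0+b^1x$, with parameters in compact intervals. The set $\Theta$ is non-degenerate as soon as the lower bounds $\underline a^1$ and $\underline b^0$ are positive. The Feller condition $\underline b^0\ge\bar a^1/2$ assumed in \citet{FNS} is not needed. For every pay-off as above, $v$ is continuously differentiable up to $x=0$, $x\,\partial_x^2v\to0$ as $x\to0$, and
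\[
\partial_tv+\max\big\{\underline b^0\partial_xv,\ \bar b^0\partial_xv\big\}=0\quad\text{at }x=0 .
\]
The same regularity holds in multi-factor CIR models, including at the origin.
\end{example}

\begin{example}[Heston models]
Let $y$ be the log-price and let $x_1,\dots,x_m$ be variance factors. With a constant rate $\varrho$, the generator is
\[
\sum_{i=1}^m\Big[\tfrac12x_i\big(\sigma_i^2\partial_{x_i}^2+2\rho_i\sigma_i\partial_{x_i}\partial_y+\partial_y^2-\partial_y\big)+\kappa_i(\mu_i-x_i)\partial_{x_i}\Big]+\varrho\,\partial_y .
\]
Every compact subset of $\{\kappa_i,\mu_i,\sigma_i>0,\ |\rho_i|<1\}$ is non-degenerate. Here $V_0=\{0\}$ and $W_1=\dots=W_m=\R e_y$, so the diffusion matrix vanishes completely at $x=0$. Robust prices of puts and digital options nevertheless have H\"older continuous deltas and variance sensitivities up to $x=0$.
\end{example}

\begin{example}[Kimura operators]
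Take $V_0=Y$ and $V_i=\R e_i$. Assumption~\ref{ass} then allows the terms $x_i\partial_{x_i}^2$, $x_ix_j\partial_{x_i}\partial_{x_j}$, $x_i\partial_{x_i}\partial_{y_l}$ and $\partial_{y_k}\partial_{y_l}$ with H\"older coefficients. This is the local normal form of the operators in \citet{EM}. So Theorem~\ref{thm:main} applies to Bellman equations for controlled Wright--Fisher diffusions with strictly inward drift.
\end{example}

\begin{remark}
Neither condition in Definition~\ref{def:nd} can simply be dropped. Let $\varrho=0$. On $D=\R$, with $a^\theta=\theta\in[0,1]$, $b^\theta=0$ and $\psi(y)=-|y|$, condition (i) fails, and $v=\psi$ by Jensen's inequality. On $D=\R_+\times\R$, with $a^\theta=x\,\mathrm{Id}$, $b^\theta=(0,\theta)$, $|\theta|\le1$ and $\psi=y^2$, only (ii) fails, and $v(t,0,y)=(|y|+T-t)^2$. In both cases $v$ is not differentiable.
\end{remark}

\section{Conclusion}\label{sec:concl}
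Parameter uncertainty removes the explicit formulas of affine models, but it does not remove their regularity. On the canonical state space, robust prices in non-degenerate models solve the non-linear Kolmogorov equation classically up to all faces and corners. They obey an It\^o formula, and the worst-case parameters are the maximizers in the equation.

Some questions remain open. Our H\"older exponent is not explicit. Jumps of infinite activity are not treated. Nor are Wishart processes on the cone of positive semidefinite matrices: there is no driftless Wishart process on the whole cone, so the coupling in Lemma~\ref{le:coupling}(ii) has no direct analogue.

\appendix
\section{Results from the literature}

We state the quoted results in the form in which they are used. Time runs backwards, as in \eqref{eq:K}.

\smallskip
(R1) \emph{Weak Harnack inequality} \citep{KS80,Wang}. Let $\Omega\subset\R^d$ be open and connected. Let $u\ge0$ be a continuous viscosity solution of $\partial_tu+\inf\{a:\nabla^2u+b\cdot\nabla u\}\le0$ on $(s_0,s_1)\times\Omega$, where the infimum is over a locally uniformly bounded and elliptic family. Let $G$ and $K$ be compact subsets such that $|G|>0$ and all times in $K$ are strictly smaller than all times in $G$. If $u\ge1$ on half of $G$, then $u\ge c$ on $K$, with $c>0$ independent of $u$. This follows from the usual statement for cylinders by a finite chain.

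\smallskip
(R2) \emph{Hitting estimate} (\citealp{KS79}; see also \citealp{Krylov23}). Let $Z$ be an It\^o process with adapted coefficients, whose drift is bounded and whose diffusion matrix is bounded and uniformly elliptic. Let $r\le1$. Let $\Gamma$ be a compact subset of $[r^2/2,r^2)\times\{|z|<r/2\}$ with at least a third of its measure. If $(t,Z_t)$ starts in $[0,r^2/4]\times\{|z|\le r/2\}$, then it meets $\Gamma$ before leaving $[0,r^2)\times\{|z|<r\}$ with probability at least $p$. The constant $p>0$ depends only on $d$ and the bounds.

\smallskip
(R3) \emph{Evans--Krylov theorem} \citep[Theorem 6.6]{CC}. Let $F$ be convex and uniformly elliptic, and let $\varphi$ be a continuous viscosity solution of $F(\nabla^2\varphi)=0$ on the unit ball. Then the $C^{2,\alpha_1}$-norm of $\varphi$ on the ball of radius $\frac12$ is at most $C(\sup|\varphi|+|F(0)|)$. Here $\alpha_1>0$ and $C$ depend only on the dimension and the ellipticity constants.

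\smallskip
(R4) \emph{Theorem on sums} \citep[Theorem 3.2]{CIL}. Let $g_1,g_2$ be upper semicontinuous on locally compact subsets of a Euclidean space, and let $\Phi$ be $C^2$. Suppose that $g_1(w^1)+g_2(w^2)-\Phi$ has a local maximum at $(\bar w^1,\bar w^2)$, and let $H$ be the Hessian of $\Phi$ there. For each $\eta>0$ there are symmetric matrices $X_1,X_2$ such that $(\nabla_{w^i}\Phi,X_i)$ lies in the closed relative superjet of $g_i$ at $\bar w^i$, and $\operatorname{diag}(X_1,X_2)\le H+\eta H^2$. We apply this on $E$, treating $t$ as one more variable.

\smallskip
(R5) \emph{Dynamic programming} \citep[Theorem 3.1]{CN23}. Let $\Theta$ be compact and metrizable, and let the drift and the diffusion coefficient on $\R^d$ be jointly continuous and of linear growth. Let $\cA(t,\omega)$ be the set of laws which follow the path $\omega$ up to time $t$ and are afterwards semimartingale laws with characteristics in the corresponding sets. For a Borel functional $\xi$, the function $V(t,\omega)=\sup_{P\in\cA(t,\omega)}E^P[\xi]$ is upper semianalytic, and $V(t,\omega)=\sup_{P\in\cA(t,\omega)}E^P[V(\tau,Z)]$ for all finite stopping times $\tau\ge t$. We take $\xi=R_T\psi(Z_T)$, for which $V(t,\omega)=R_t(\omega)\,v(t,\omega_t)$ when $t<T$.

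\begin{thebibliography}{99}
\bibitem[Bass and Perkins(2003)]{BP} R.~F. Bass and E.~A. Perkins. Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains. \emph{Trans. Amer. Math. Soc.} 355, 373--405, 2003.
\bibitem[Biagini et~al.(2023)]{BBO} F. Biagini, G. Bollweg and K. Oberpriller. Non-linear affine processes with jumps. \emph{Probab. Uncertain. Quant. Risk} 8, 2023. arXiv:2207.03710.
\bibitem[Caffarelli and Cabr\'e(1995)]{CC} L.~A. Caffarelli and X. Cabr\'e. \emph{Fully Nonlinear Elliptic Equations}. American Mathematical Society, 1995.
\bibitem[Crandall et~al.(1992)]{CIL} M.~G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27, 1--67, 1992.
\bibitem[Criens and Niemann(2023)]{CN23} D. Criens and L. Niemann. Nonlinear continuous semimartingales. \emph{Electron. J. Probab.} 28, 2023. arXiv:2204.07823.
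\bibitem[Criens and Niemann(2024)]{CN24} D. Criens and L. Niemann. Markov selections and Feller properties of nonlinear diffusions. \emph{Stochastic Process. Appl.} 173, 2024. arXiv:2205.15200.
\bibitem[Daskalopoulos and Hamilton(1998)]{DH} P. Daskalopoulos and R. Hamilton. Regularity of the free boundary for the porous medium equation. \emph{J. Amer. Math. Soc.} 11, 899--965, 1998.
\bibitem[Daskalopoulos and Lee(2003)]{DL03} P. Daskalopoulos and K.-A. Lee. H\"older regularity of solutions of degenerate elliptic and parabolic equations. \emph{J. Funct. Anal.} 201, 341--379, 2003.
\bibitem[Daskalopoulos and Lee(2004)]{DL04} P. Daskalopoulos and K.-A. Lee. Worn stones with flat sides all time regularity of the interface. \emph{Invent. Math.} 156, 445--493, 2004.
\bibitem[Dawson and Perkins(2006)]{DP} D.~A. Dawson and E.~A. Perkins. On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} 50, 323--383, 2006.
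\bibitem[Duffie et~al.(2003)]{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer. Affine processes and applications in finance. \emph{Ann. Appl. Probab.} 13, 984--1053, 2003.
\bibitem[Epstein and Mazzeo(2013)]{EM} C.~L. Epstein and R. Mazzeo. \emph{Degenerate Diffusion Operators Arising in Population Biology}. Princeton University Press, 2013.
\bibitem[Evans(1982)]{Evans} L.~C. Evans. Classical solutions of fully nonlinear, convex, second-order elliptic equations. \emph{Comm. Pure Appl. Math.} 35, 333--363, 1982.
\bibitem[Fadina et~al.(2019)]{FNS} T. Fadina, A. Neufeld and T. Schmidt. Affine processes under parameter uncertainty. \emph{Probab. Uncertain. Quant. Risk} 4, 2019. arXiv:1806.02912.
\bibitem[Feehan and Pop(2013)]{FP} P.~M.~N. Feehan and C.~A. Pop. A Schauder approach to degenerate-parabolic partial differential equations with unbounded coefficients. \emph{J. Differential Equations} 254, 4401--4445, 2013.
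\bibitem[Ishii and Lions(1990)]{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83, 26--78, 1990.
\bibitem[Krylov(1982)]{Krylov82} N.~V. Krylov. Boundedly inhomogeneous elliptic and parabolic equations. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46, 487--523, 1982.
\bibitem[Krylov(2023)]{Krylov23} N.~V. Krylov. On nondegenerate It\^o processes with moderated drift. \emph{Theory Probab. Appl.} 68, 510--536, 2023.
\bibitem[Krylov and Safonov(1979)]{KS79} N.~V. Krylov and M.~V. Safonov. An estimate for the probability of a diffusion process hitting a set of positive measure. \emph{Dokl. Akad. Nauk SSSR} 245, 18--20, 1979.
\bibitem[Krylov and Safonov(1980)]{KS80} N.~V. Krylov and M.~V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44, 161--175, 1980.
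\bibitem[Lee and Yun(2023)]{LY} K.-A. Lee and H. Yun. Boundary regularity for viscosity solutions of fully nonlinear degenerate/singular parabolic equations. arXiv:2305.14615, 2023.
\bibitem[Serra(2015)]{Serra} J. Serra. Regularity for fully nonlinear nonlocal parabolic equations with rough kernels. \emph{Calc. Var. Partial Differential Equations} 54, 615--629, 2015.
\bibitem[Shiga and Watanabe(1973)]{SW} T. Shiga and S. Watanabe. Bessel diffusions as a one-parameter family of diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 27, 37--46, 1973.
\bibitem[Simon(1997)]{Simon} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5, 391--407, 1997.
\bibitem[Stroock and Varadhan(1979)]{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem[Wang(1992)]{Wang} L. Wang. On the regularity theory of fully nonlinear parabolic equations: I. \emph{Comm. Pure Appl. Math.} 45, 27--76, 1992.
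\bibitem[Yamada and Watanabe(1971)]{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167, 1971.
\bibitem[Yun(2024)]{Yun} H. Yun. Regularity theory for fully nonlinear equations of porous medium-type. arXiv:2407.20022, 2024.
\bibitem[Zhang and Du(2020)]{ZD} F. Zhang and K. Du. Krylov--Safonov estimates for a degenerate diffusion process. \emph{Stochastic Process. Appl.} 130, 2020. arXiv:1906.00656.
\end{thebibliography}

\end{document}
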